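\documentclass[11pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{rmk}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Finiteness and classification of perfect polyphase sequences of squarefree length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, up to constant factors, there are only finitely many perfect sequences of length $n$ whose entries are roots of unity if and only if $n$ is squarefree. This settles the root-of-unity case of a conjecture of Bj\"orck and Saffari \cite{BS}, previously known for prime $n$ and a few small $n$. For cubefree $n=sm^2$ with $s$ squarefree, we show that the number of perfect $h$-phase sequences grows like $h^m$, as Mow's conjecture \cite{Mow} predicts. In the last part we apply the same method to lengths that are products of two distinct primes. There every perfect polyphase sequence, over any alphabet, is a Chu sequence.
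\end{abstract}

\section{Introduction}

A periodic sequence of complex numbers of absolute value $1$ is perfect if it is orthogonal to all its nontrivial cyclic shifts. Such sequences are used in radar and in synchronization. They are also known as biunimodular sequences, and they are the first rows of the circulant complex Hadamard matrices. When the entries are roots of unity, the sequence is called polyphase and the matrix is said to be of Butson type. Chu \cite{Chu} gave perfect polyphase sequences of every length.

A basic problem is to decide how many perfect sequences of a given length there are. If the length is divisible by a square greater than $1$, there are continuous families \cite{Backelin,Popovic}. Bj\"orck and Saffari \cite{BS} conjectured that for squarefree length there are only finitely many, up to constant factors. Haagerup \cite{Haagerup} proved this for prime length. His proof rests on the nonvanishing of all minors of the Fourier matrix, which fails for composite length. For polyphase sequences, Mow \cite{Mow} conjectured a complete list, which for squarefree length consists of the Chu sequences. Either conjecture implies that there are finitely many perfect polyphase sequences of each squarefree length, up to constant factors. We prove this statement.

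Our approach comes from the work of Li and Deng \cite{L-D} on the nonexistence of generalized bent functions, which builds on \cite{Ikeda,J-D}. They compare the Fourier coefficients at $\lambda$ and $\lambda+w$ by a congruence, where $w$ has order $2$. They partition the frequencies according to the outcome, and compute the sizes of the parts by orthogonality. We do the same with elements $w$ of any prime order. The partition now comes from a deformation of the sequence, and the conclusion is that no deformation exists. The congruence that we need extends a lemma in the recent proof of the circulant Hadamard conjecture \cite{OpenAI}.

Section 2 recalls earlier results and states the main theorem, which is proved in Section 3. Section 4 classifies the perfect polyphase sequences whose length is a product of two distinct primes. Section 5 says what our method leaves undecided.

\section{Previous Work and Our Main Result}

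Let $n\geq2$, $\Z_n=\Z/n\Z$ and $\zeta_n=\exp(2\pi i/n)$. Let $\mu_h$ be the group of $h$-th roots of unity, and $\rad(n)$ the product of the primes dividing $n$. We always write $n=sm^2$ with $s$ squarefree.

A function $f:\Z_n\to\C$ with $|f(x)|=1$ for all $x$ is a \emph{perfect sequence} of length $n$ if
$$\sum_{x\in\Z_n}f(x+t)\overline{f(x)}=0\quad\text{for all } t\neq0 .$$
Equivalently, $F(\lambda)\overline{F(\lambda)}=n$ for all $\lambda\in\Z_n$, where
$$F(\lambda)=\sum_{x\in\Z_n}f(x)\zeta_n^{\lambda x}.$$
We call $f$ \emph{$h$-phase} if its values lie in $\mu_h$, \emph{polyphase} if it is $h$-phase for some $h$, and \emph{normalized} if $f(0)=1$. Let $N(n,h)$ be the number of perfect $h$-phase sequences of length $n$.

The function $z(x)=\zeta_{2n}^{x(x+n)}$ is well defined on $\Z_n$ and satisfies
\begin{equation}\label{chirp}
z(x+t)=z(x)z(t)\zeta_n^{xt}.
\end{equation}
The \emph{Chu sequences} are the perfect sequences $c\,z(x)^a\zeta_n^{bx}$ with $|c|=1$, $a,b\in\Z$ and $\gcd(a,n)=1$. The following results are the closest to ours.

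\medskip
(1) Backelin \cite{Backelin} and Popovi\'c \cite{Popovic} found families of perfect sequences of length $n$ with $m$ free phases.

\medskip
(2) Haagerup \cite{Haagerup} proved that there are finitely many normalized perfect sequences of each prime length. A few small composite lengths have been treated by computer, for example $n=6$ in \cite{BF}.

\medskip
(3) Mow \cite{Mow} unified the known constructions of perfect polyphase sequences, and conjectured that there are no others. When $2n\mid h$, his construction gives a constant times $h^m$ sequences.

\medskip
(4) For $n=h$ prime, Mow's conjecture follows from the classification of planar functions over $\F_p$ \cite{Gluck,Hiramine,RS}; see \cite{HS}. Duc and Schmidt \cite{DS} determined the possible $h$ when $n$ is a prime power. Leung, Schmidt and Zhao \cite{LSZ} recently classified circulant Butson matrices of order $p^2$. For $h=2$, the only possible length $n\geq2$ is $4$ \cite{OpenAI}.

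\medskip
To our knowledge, finiteness was not known for any infinite set of composite squarefree lengths. Our main result covers all of them.

\begin{thm}\label{main}
Let $n=sm^2\geq2$ with $s$ squarefree.
\begin{enumerate}
\item[(i)] The set of normalized perfect polyphase sequences of length $n$ is finite if and only if $n$ is squarefree. In that case each of them is $h$-phase for some $h<12^n$.
\item[(ii)] Let $d=\min\{n/\rad(n),\lfloor\sqrt n\rfloor\}$. There is a constant $C_n$ such that $N(n,h)\leq C_nh^{d}$ for all $h$. In particular, if $n$ is cubefree or a square, then
$$h^m\leq N(n,h)\leq C_nh^m\quad\text{for all multiples $h$ of $2n$.}$$
\end{enumerate}
\end{thm}

\begin{rmk}
No self-conjugacy condition is assumed, and $h$ may be divisible by any power of any prime. So the prime ideal factorization of $F(\lambda)$ is not determined by its absolute value, and we never compute it.
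\end{rmk}

\begin{rmk}
The bound $\sqrt n$ in (ii) is elementary. The new bound is $n/\rad(n)$, and it is arithmetic in nature. Remark~\ref{example} gives a family of perfect sequences of the cubefree length $180$ with $m+1=7$ free phases. None of its members is polyphase.
\end{rmk}

\section{Proof of Theorem~\ref{main}}

By a valuation over a prime $p$ we mean a valuation $v$ of the field of algebraic numbers with $v(p)=1$. We write ``$\alpha\equiv1$ at $p$'' if $v(\alpha-1)>0$ for every valuation $v$ over $p$. These numbers $\alpha$ form a multiplicative group, and they satisfy $v(\alpha)=0$ for all $v$ over $p$. We use the following standard facts; see \cite{Wash}.
\begin{itemize}
\item If $\omega$ is a primitive $p$-th root of unity and $v$ is over $p$, then $v(\omega-1)=\frac1{p-1}$.
\item If $\alpha$ is a root of unity and $\alpha\equiv1$ at $p$, then the order of $\alpha$ is a power of $p$.
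\end{itemize}

The first lemma compares $F(\lambda)$ with $F(\lambda+w)$. When $p\nmid h$, it follows from the character comparison lemma of \cite{OpenAI}. The proof there is a descent that needs $p$ to be unramified in the coefficient ring. We must allow $p\mid h$, so we argue differently, by locating the roots of a polynomial.

\begin{lem}\label{congruence}
Let $f$ be a perfect polyphase sequence of length $n$, and let $w\in\Z_n$ have prime order $p$. Then for every $\lambda\in\Z_n$,
$$\frac{F(\lambda+w)}{F(\lambda)}\equiv1\quad\text{at } p .$$
\end{lem}

\begin{proof}
Let $p^a$ be the exact power of $p$ dividing $n$, and let $v$ be a valuation over $p$. Put
$$X(T)=\sum_{x=0}^{n-1}f(x)\zeta_n^{\lambda x}T^x,\qquad
Y(T)=\sum_{x=0}^{n-1}\overline{f(x)}\zeta_n^{-\lambda x}T^{n-x}.$$
For every $k$ we have $X(\zeta_n^k)=F(\lambda+k)$ and $Y(\zeta_n^k)=\overline{F(\lambda+k)}$. So $XY-n$ vanishes at all $p^a$-th roots of unity, and
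$$X(T)Y(T)=n+(T^{p^a}-1)Q(T),$$
where the coefficients of $Q$ are algebraic integers.

The leading coefficient of $X$ is a root of unity, so the roots of $X$ are algebraic integers. Let $\theta$ be one of them. Then $n=-(\theta^{p^a}-1)Q(\theta)$, and hence
\begin{equation}\label{root}
v(\theta^{p^a}-1)\leq a .
\end{equation}
If $v(\eta)\geq\frac1{p-1}$, the binomial theorem gives
$$v\big((1+\eta)^p-1\big)\geq\min\{1+v(\eta),\,p\,v(\eta)\}=1+v(\eta).$$
Suppose that $v(\theta-1)\geq\frac1{p-1}$. Applying this inequality $a$ times, we get $v(\theta^{p^a}-1)\geq a+\frac1{p-1}$, which contradicts \eqref{root}. Therefore $v(\theta-1)<\frac1{p-1}$ for every root $\theta$.

Now $\omega=\zeta_n^w$ is a primitive $p$-th root of unity, and
$$\frac{F(\lambda+w)}{F(\lambda)}=\frac{X(\omega)}{X(1)}=\prod_\theta\Big(1+\frac{\omega-1}{1-\theta}\Big),$$
where the roots are counted with multiplicity. Each fraction $\frac{\omega-1}{1-\theta}$ has positive valuation, and the lemma follows.
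\end{proof}

Let $f$ be a perfect polyphase sequence. We call $e:\Z_n\to\Z$ a \emph{deformation} of $f$ if
$$f_\tau(x)=f(x)\tau^{e(x)}$$
is perfect for every $\tau\in\C$ with $|\tau|=1$. In the next three lemmas, $e$ is a deformation with distinct values $e_1,\dots,e_r$. We define
$$S_j=\{x\in\Z_n\mid e(x)=e_j\},\qquad F_j(\lambda)=\sum_{x\in S_j}f(x)\zeta_n^{\lambda x},$$
$$M_j=\{\lambda\in\Z_n\mid F_j(\lambda)\neq0\}.$$

\begin{lem}\label{partition}
We have $\Z_n=M_1\sqcup\cdots\sqcup M_r$. For $\lambda\in M_j$ we have $F_j(\lambda)=F(\lambda)$, and the Fourier transform of $f_\tau$ at $\lambda$ is $\tau^{e_j}F(\lambda)$.
\end{lem}

\begin{proof}
Fix $\lambda$. The Fourier transform of $f_\tau$ at $\lambda$ is $\sum_j\tau^{e_j}F_j(\lambda)$. Hence
$$\sum_{i,j}\tau^{e_j-e_i}F_j(\lambda)\overline{F_i(\lambda)}=n$$
on the unit circle, and so also as Laurent polynomials in $\tau$. Among the indices with $F_j(\lambda)\neq0$, choose $j$ with $e_j$ largest and $i$ with $e_i$ smallest. The coefficient of $\tau^{e_j-e_i}$ is $F_j(\lambda)\overline{F_i(\lambda)}\neq0$, which forces $i=j$. So exactly one $F_j(\lambda)$ is nonzero, and all the assertions follow.
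\end{proof}

\begin{lem}\label{invariant}
If $w\in\Z_n$ has prime order, then $M_i+w=M_i$ for every $i$.
\end{lem}

\begin{proof}
Let $w$ have order $p$. Suppose that $\lambda\in M_i$ and $\lambda+w\in M_j$ with $j\neq i$. Choose a prime $\ell\neq p$ that does not divide $e_j-e_i$, and put $\tau=\zeta_\ell$. Both $f$ and $f_\tau$ are perfect and polyphase. By Lemmas~\ref{congruence} and~\ref{partition},
$$\frac{F(\lambda+w)}{F(\lambda)}\equiv1\quad\text{and}\quad
\tau^{e_j-e_i}\frac{F(\lambda+w)}{F(\lambda)}\equiv1\quad\text{at } p .$$
So $\tau^{e_j-e_i}\equiv1$ at $p$. This is impossible, since $\tau^{e_j-e_i}$ has order $\ell$.
\end{proof}

\begin{lem}\label{size}
For every $j$, the number $|S_j|=|M_j|$ is a multiple of $\rad(n)$ and is at least $\sqrt n$. Consequently $r\leq d$, with $d$ as in Theorem~\ref{main}.
\end{lem}

\begin{proof}
By Lemma~\ref{partition} and Parseval's identity,
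$$n|M_j|=\sum_{\lambda\in\Z_n}|F_j(\lambda)|^2=n|S_j| .$$
So $|M_j|=|S_j|>0$. The elements of prime order generate the subgroup of $\Z_n$ of order $\rad(n)$. By Lemma~\ref{invariant}, $M_j$ is a union of cosets of this subgroup. For $\lambda\in M_j$ we also have $\sqrt n=|F_j(\lambda)|\leq|S_j|$. The bound on $r$ follows from $\sum_j|S_j|=n$.
\end{proof}

These three lemmas are the counterpart of the argument of \cite{L-D}. There, a congruence modulo $2$ forces $F(\lambda+w)=\pm F(\lambda)$ for $w$ of order $2$, and the signs partition the frequencies. Orthogonality shows that one part has odd size, although it is a union of cosets of the Sylow $2$-subgroup. Here the exponents $e_j$ take the place of the signs. When $n$ is squarefree, each part is a union of cosets of the whole group, so there is room for only one part.

It remains to pass from deformations to counting. We use the following theorem, in the way that is standard for torsion points on subvarieties of tori (see \cite{Laurent}).

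\medskip
\noindent\textbf{Mann's theorem} \cite{Mann}. \emph{Let $\alpha_1,\dots,\alpha_k$ be roots of unity with sum $0$, such that no nonempty proper subsum is $0$. Then the order of each $\alpha_i/\alpha_j$ divides the product of the primes that are at most $k$.}

\medskip
Let $P$ be the product of the primes that are at most $n$. By Chebyshev's bound, $P<4^n$. We identify $\Z^n$ with the group of functions $\Z_n\to\Z$, with standard basis $\delta_x$ $(x\in\Z_n)$. For $u\in\Z^n$ we put $f^u=\prod_xf(x)^{u(x)}$.

Let $f$ be a perfect polyphase sequence. For each $t\neq0$, choose a partition of $\Z_n$ into sets $B$, called \emph{$t$-blocks}, such that
$$\sum_{x\in B}f(x+t)\overline{f(x)}=0$$
and no nonempty proper subsum is $0$. Let $L(f)$ be the subgroup of $\Z^n$ generated by the vectors
\begin{equation}\label{generators}
\delta_{x+t}-\delta_x-\delta_{y+t}+\delta_y,\qquad t\neq0,\quad x,y\text{ in the same $t$-block}.
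\end{equation}

\begin{lem}\label{lattice}
We have $f^u\in\mu_P$ for all $u\in L(f)$, and the rank of $L(f)$ is at least $n-d$.
\end{lem}

\begin{proof}
For the vector $u$ in \eqref{generators}, $f^u$ is the quotient of the terms at $x$ and $y$ of a block sum. So the first assertion follows from Mann's theorem.

Let $V$ be the orthogonal complement of $L(f)$ in $\Q^n$. If $e\in V\cap\Z^n$, then $e(x+t)-e(x)$ is constant on each $t$-block. Replacing $f$ by $f_\tau$ therefore multiplies each block sum by a power of $\tau$. Hence $e$ is a deformation of $f$.

A vector space over $\Q$ is not a finite union of proper subspaces. So we can choose $e\in V\cap\Z^n$ such that $e(x)=e(y)$ holds only when $e'(x)=e'(y)$ for all $e'\in V$. Then every element of $V$ is constant on each of the level sets $S_1,\dots,S_r$ of $e$. By Lemma~\ref{size}, $\dim V\leq r\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
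We first recall the family of \cite{Popovic}. Let $g:\Z_n\to\mu_h$ have period $m$, and put $f=zg$. By \eqref{chirp},
$$\sum_xf(x+t)\overline{f(x)}=z(t)\sum_x\zeta_n^{xt}g(x+t)\overline{g(x)}.$$
Replacing $x$ by $x+m$ multiplies the right side by $\zeta_n^{mt}$, so the sum is $0$ unless $n\mid mt$. If $n\mid mt$, then $m\mid t$ because $m^2\mid n$. In this case the right side is $z(t)\sum_x\zeta_n^{xt}$, which is $0$ for $t\neq0$. So $f$ is perfect. This gives $N(n,h)\geq h^m$ when $2n\mid h$. It also gives infinitely many normalized perfect polyphase sequences when $m>1$.

Next we prove the upper bound in (ii). For given $n$ there are finitely many vectors of the form \eqref{generators}, hence finitely many possibilities for $L(f)$. Fix one of them, $L$. A perfect $h$-phase sequence $f$ with $L(f)=L$ is determined by the homomorphism $u\mapsto f^u$ from $\Z^n$ to $\mu_h$. By Lemma~\ref{lattice}, its restriction to $L$ has values in $\mu_P$, so there are at most $P^n$ possible restrictions. Each restriction has at most $|\Hom(\Z^n/L,\mu_h)|$ extensions. The group $\Z^n/L$ has rank at most $d$, so this number is at most $h^d$ times the order of the torsion subgroup of $\Z^n/L$. Summing over $L$, we get $N(n,h)\leq C_nh^d$. If $n$ is cubefree then $n/\rad(n)=m$, and if $n$ is a square then $\sqrt n=m$. This proves (ii).

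Finally let $n$ be squarefree, so that $d=1$, and let $f$ be a normalized perfect polyphase sequence. The group $L(f)$ lies in the lattice
$$A=\Big\{u\in\Z^n\ \Big|\ \sum_xu(x)=0\Big\},$$
which has rank $n-1$ and covolume $\sqrt n$. By Lemma~\ref{lattice}, $n-1$ of the vectors \eqref{generators} are linearly independent. Each has length at most $\sqrt8$. By Hadamard's inequality, the index $I=[A:L(f)]$ satisfies
$$I\leq 8^{(n-1)/2}/\sqrt n<3^n .$$
For every $x$ we have $I(\delta_x-\delta_0)\in L(f)$, so $f(x)^I\in\mu_P$. Thus $f$ is $h$-phase with $h=IP<12^n$. There are only finitely many such sequences, and (i) is proved.
\end{proof}

\begin{rmk}\label{example}
Lemma~\ref{size} is false for perfect sequences that are not polyphase. Let $n=180$, so that $d=m=6$. Identify $\Z_{180}$ with $\Z_5\times\Z_{36}$, with coordinates $(x,t)$ and frequencies $(\xi,k)$.

For $0\leq y,j\leq5$, let $b_{y,j}(t)=\zeta_{36}^{-jt}$ if $t\equiv y\pmod6$, and $b_{y,j}(t)=0$ otherwise. Its Fourier transform is $6\zeta_{36}^{(k-j)y}$ if $k\equiv j\pmod 6$, and $0$ otherwise. Let $(a_1,\dots,a_5)=(1,1,1,-1,1)$ and $c_y=a_y\zeta_{12}^y$. If $u^6=-1$, then
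$$\Big|\sum_{y=1}^5a_yu^y\Big|^2=5+u^2+u^{-2}+u^4+u^{-4}=5 .$$
So $|\sum_yc_y\omega^y|=\sqrt5$ for all $\omega\in\mu_6$. With the Legendre symbol $(\frac x5)$, put
$$g_y=\Big(\frac x5\Big)b_{y,y}(t)\quad(1\leq y\leq5),$$
$$g_6=\delta_0(x)\sum_{y=1}^5c_yb_{y,0}(t),\qquad
g_7=\frac1{\sqrt5}\sum_{j=1}^5c_jb_{0,j}(t).$$
Each $g_i$ has absolute value $1$ on its support, and its Fourier transform has absolute value $6\sqrt5$ on its support. The supports are as follows, with congruences modulo $6$.

\begin{center}
\begin{tabular}{l|ccc}
 & $g_y$ $(1\leq y\leq 5)$ & $g_6$ & $g_7$\\
\hline
function & $x\neq0,\ t\equiv y$ & $x=0,\ t\not\equiv0$ & $t\equiv0$\\
transform & $\xi\neq0,\ k\equiv y$ & $k\equiv0$ & $\xi=0,\ k\not\equiv0$
\end{tabular}
\end{center}

Each row is a partition of $\Z_5\times\Z_{36}$. So $\sum_{i=1}^7\tau_ig_i$ is perfect whenever all $|\tau_i|=1$. By Lemma~\ref{size}, none of these sequences is polyphase.
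\end{rmk}

\section{Lengths That Are Products of Two Primes}

In this section we use Lemma~\ref{congruence} to determine the finite set of Theorem~\ref{main}(i) in several cases. Recall that a prime $p$ is \emph{self-conjugate} modulo $k$ if some power of $p$ is congruent to $-1$ modulo the largest divisor of $k$ that is prime to $p$.

\begin{thm}\label{thm2}
Let $n$ be squarefree, and let $f$ be a perfect $h$-phase sequence of length $n$. Then $f$ is a Chu sequence in each of the following cases.
\begin{enumerate}
\item[(a)] $n$ has at most two prime divisors.
\item[(b)] $F(\lambda)/F(0)$ is a root of unity for every $\lambda$.
\item[(c)] All prime divisors of $n$, with at most one exception, are self-conjugate modulo $\mathrm{lcm}(n,h)$.
\end{enumerate}
\end{thm}

By \eqref{chirp}, every Chu sequence satisfies (b). So (b) characterizes the Chu sequences among the perfect polyphase sequences of squarefree length.

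It also follows from \eqref{chirp} that a sequence $f$ with $|f|=1$ is a Chu sequence if and only if
\begin{equation}\label{second}
\frac{f(x+2)f(x)}{f(x+1)^2}\ \text{ is a primitive $n$-th root of unity independent of } x.
\end{equation}
Indeed, if this quotient is $\zeta_n^a$, then $f/z^a$ is a geometric progression of period $n$. Hence there are $n\phi(n)$ normalized Chu sequences. By case (a), the table below gives the number of all normalized perfect polyphase sequences of the listed lengths.

\begin{center}
\begin{tabular}{l*{9}{c}}
$n$ &6 &10 &14 &15 &21 &22 &26 &33 &35\\
\hline
number &12 &40 &84 &120 &252 &220 &312 &660 &840
\end{tabular}
\end{center}

We need two more standard facts. First, $F(\lambda)$ and $\overline{F(\lambda)}$ are algebraic integers with product $n$, so $v(F(\lambda))=0$ for every valuation over a prime not dividing $n$. Second, by Kronecker's theorem \cite[Lemma 1.6]{Wash}, an element $\alpha$ of a cyclotomic field is a root of unity if $|\alpha|=1$ and $v(\alpha)=0$ for all valuations over all primes.

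\begin{lem}\label{prime}
A perfect polyphase sequence $f$ of prime length $p$ is a Chu sequence.
\end{lem}

\begin{proof}
We may assume $f(0)=1$. If $p=2$, then $f(1)+\overline{f(1)}=0$, so $f(1)=\pm i$ and \eqref{second} holds. Let $p$ be odd.

Put $g(\lambda)=F(\lambda)/F(0)$. By Lemma~\ref{congruence}, $g(\lambda)\equiv1$ at $p$. By the two facts above, $g(\lambda)$ is a root of unity, so its order is a power of $p$. The Fourier transform of $g$ is $G(y)=pf(-y)/F(0)$, which has absolute value $\sqrt p$. So $g$ is itself a perfect polyphase sequence. Applying the same argument to $g$, we find that $G(y)/G(0)=f(-y)$ has $p$-power order for every $y$.

Choose $k\geq1$ such that $f$ is $p^k$-phase. The minimal polynomial of $\zeta_{p^k}$ is $\sum_{j=0}^{p-1}T^{jp^{k-1}}$. Hence $p$ elements of $\mu_{p^k}$ with sum $0$ form a coset of $\mu_p$. So for each $t\neq0$, the numbers $f(x+t)/f(x)$ form a coset $c_t\mu_p$. Their product is $1$ and $p$ is odd, so $c_t^p=1$. Therefore $f(x)=\zeta_p^{u(x)}$ for some $u:\F_p\to\F_p$, and $x\mapsto u(x+t)-u(x)$ is a permutation for each $t\neq0$. By the theorem of Gluck, Hiramine, and R\'onyai and Sz\H{o}nyi \cite{Gluck,Hiramine,RS}, every function on $\F_p$ with this property is a polynomial of degree $2$. So \eqref{second} holds.
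\end{proof}

\begin{lem}\label{split}
Let $f$ be a perfect polyphase sequence of length $n=n_1n_2$, where $\gcd(n_1,n_2)=1$. Suppose that
\begin{equation}\label{product}
F(\lambda+\nu)F(0)=F(\lambda)F(\nu)\quad\text{for all }\lambda\in n_2\Z_n,\ \nu\in n_1\Z_n .
\end{equation}
Then $f(x)=f_1(x\bmod n_1)f_2(x\bmod n_2)$, where $f_i$ is a perfect polyphase sequence of length $n_i$. The Fourier transforms $G_i$ of the $f_i$ satisfy
\begin{equation}\label{transform}
F(n_2\alpha+n_1\beta)=G_1(\alpha)G_2(\beta).
\end{equation}
If $f_1$ and $f_2$ are Chu sequences, then so is $f$.
\end{lem}

\begin{proof}
By Fourier inversion and \eqref{product},
$$f(x)=\frac1{nF(0)}\Big(\sum_{\alpha\in\Z_{n_1}}F(n_2\alpha)\zeta_{n_1}^{-\alpha x}\Big)\Big(\sum_{\beta\in\Z_{n_2}}F(n_1\beta)\zeta_{n_2}^{-\beta x}\Big).$$
So $f$ is a product of the stated form. Scale the factors so that $f_1(0)=1$. By the Chinese remainder theorem, the values of $f_2$ are values of $f$, and the values of $f_1$ are quotients of values of $f$. So both factors are polyphase.

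The Chinese remainder theorem also gives \eqref{transform}. It follows that $|G_1|$ and $|G_2|$ are constant. By Parseval's identity $|G_i|^2=n_i$, so each $f_i$ is perfect. The last assertion follows from \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(a) By Lemma~\ref{prime} we may assume $n=pq$ with distinct primes $p,q$. Let $\lambda$ have order $p$ and $\nu$ order $q$. We use the two-prime case of the alternating product introduced in \cite{OpenAI}, namely
$$\Delta=\frac{F(\lambda+\nu)/F(\nu)}{F(\lambda)/F(0)}=\frac{F(\lambda+\nu)/F(\lambda)}{F(\nu)/F(0)}.$$
By Lemma~\ref{congruence}, the first expression shows that $\Delta\equiv1$ at $p$, and the second that $\Delta\equiv1$ at $q$. So $v(\Delta)=0$ for all valuations over all primes. Since $|\Delta|=1$, it is a root of unity. Its order is a power of both $p$ and $q$, so $\Delta=1$. Thus \eqref{product} holds, the cases $\lambda=0$ and $\nu=0$ being trivial. Lemmas~\ref{split} and~\ref{prime} finish the proof.

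(b), (c) Call a prime $q\mid n$ \emph{steady} for $f$ if, for every valuation $v$ over $q$, the number $v(F(\lambda))$ does not depend on $\lambda$. In case (b) all primes dividing $n$ are steady. If $q$ is self-conjugate modulo $k=\mathrm{lcm}(n,h)$, then complex conjugation fixes the prime ideals of $\Q(\zeta_k)$ above $q$. Then $v(F(\lambda))=\frac12$ for all $\lambda$, and $q$ is steady. So it suffices to show that $f$ is a Chu sequence whenever at most one prime divisor of $n$ is not steady.

We use induction on the number of prime divisors of $n$, starting from Lemma~\ref{prime}. Write $n=pn'$ with $n'>1$, where all primes dividing $n'$ are steady. Fix $\lambda$ of order $p$, and put
$$R(\nu)=F(\nu+\lambda)/F(\nu).$$
By Lemma~\ref{congruence}, $R(\nu)\equiv1$ at $p$. By steadiness, $v(R(\nu))=0$ for the valuations over the primes dividing $n'$. So $R(\nu)$ is a root of unity of $p$-power order. If $w$ has prime order $q\mid n'$, Lemma~\ref{congruence} gives
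$$\frac{R(\nu+w)}{R(\nu)}=\frac{F(\nu+\lambda+w)/F(\nu+\lambda)}{F(\nu+w)/F(\nu)}\equiv1\quad\text{at } q .$$
The left side has $p$-power order, so it equals $1$. As $n'$ is squarefree, these elements $w$ generate $p\Z_n$. Hence $R(\nu)=R(0)$ for all $\nu\in p\Z_n$, which is \eqref{product} with $n_1=p$ and $n_2=n'$.

Let $f_1,f_2$ be as in Lemma~\ref{split}. By \eqref{transform}, all primes dividing $n'$ are steady for $f_2$, so $f_2$ is a Chu sequence by induction. By Lemma~\ref{prime}, so is $f_1$. Hence $f$ is a Chu sequence.
\end{proof}

\section{Conclusion and future work}

We have determined the lengths for which there are only finitely many normalized perfect polyphase sequences, and the growth rate of $N(n,h)$ for all cubefree $n$. We have also proved Mow's conjecture for all products of two distinct primes.

Two questions are not answered here. The first is whether the finite set in Theorem~\ref{main}(i) always consists of Chu sequences. When $n$ has three or more prime divisors, Lemma~\ref{congruence} does not control the valuations of $\Delta$ at the remaining primes, and we have only cases (b) and (c) of Theorem~\ref{thm2}. The smallest such length is $n=30$. The second is the growth rate of $N(n,h)$ for the remaining lengths, where our bounds place the exponent between $m$ and $d$. Finally, we prove no finiteness statement for sequences whose entries are not roots of unity, and Remark~\ref{example} shows that our bound on deformations does not extend to them.

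\end{document}
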